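# A short proof of the asymptotic expansion of the annealed Green's function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Keller and Lemm obtained a high-order asymptotic expansion of the averaged Green's function of an i.i.d. divergence-form operator on $\mathbb Z^d$ at small contrast. They deduced it from the Bourgain–Kim–Lemm kernel estimate and from Uchiyama's analysis of random walks. We give an elementary, self-contained proof that assumes neither. The main point is that the $|x|^{-3d+\varepsilon}$ kernel estimate follows from a single conjugation by an explicit weight.

## 1. Introduction

Let $d\ge3$ and $0<\delta<1$. Let $(\sigma_x)_{x\in\mathbb Z^d}$ be i.i.d. with values in $[-1,1]$, realized on their product space $\Omega$. Write $\nabla_ju(x)=u(x+e_j)-u(x)$, and let $G$ be the solution of
$$\nabla^*(1+\delta\sigma)\nabla G=\mathbf 1_{\{0\}}$$
that tends to zero at infinity. It is unique by the maximum principle. The *annealed Green's function* is $\mathcal G=\mathbb E\,G$.

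**Theorem 1.** *There is $c_d>0$ such that the following holds for $0<\delta<c_d$. The homogenized matrix $Q=\sum_xA(x)$, with $A$ defined in (2) below, is symmetric and positive definite. Put*
$$\lambda=(\det Q)^{1/(2d)},\qquad \tilde x=\lambda Q^{-1/2}x,\qquad \kappa_d=\frac{\Gamma(d/2-1)}{4\pi^{d/2}}.$$
*There are real polynomials $U_k$ of degree at most $3k$, with $U_k=0$ for odd $k$, such that as $|x|\to\infty$*
$$\mathcal G(x)=\frac{\kappa_d}{\lambda^2}|\tilde x|^{2-d}+\sum_{k=1}^{d+1}U_k\Big(\frac{\tilde x}{|\tilde x|}\Big)|\tilde x|^{2-d-k}+o\big(|x|^{1-2d}\big).\tag{1}$$

This contains the main theorem of Keller and Lemm [KeL], whose expansion runs to $k=d+1$ for $d\ge4$ and to $k=3$ for $d=3$. The constant $\kappa_d$ is printed in [KeL] with $2$ in place of $4$. That is a normalization slip: for $\sigma\equiv0$ and $d=3$ one has $G\sim1/(4\pi|x|)$.

### Previous proofs

The proof in [KeL] has two substantial inputs.

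The first is the decay of the kernel $A$. Bourgain [B] proved $|A(x)|\lesssim|x|^{-2d+\varepsilon}$, and Kim and Lemm [KiL] obtained the rate $|x|^{-3d+\varepsilon}$ used in [KeL]. They write each term of a perturbation series as a sum over paths, decompose the paths by their long steps, and discard reducible ones. The remaining sums are controlled by Bourgain's estimate for products of singular integrals and by a "disjointification" lemma based on Steinhaus systems and the Markov brothers' inequality.

The second is Uchiyama's expansion of random walk Green's functions [U]. Keller and Lemm check that its proof extends to signed transition kernels.

Later work simplified part of the first input. Duerinckx, Lemm and Pagano [DLP] avoid disjointification for Gaussian coefficients by Malliavin calculus, and note that Glauber calculus would do the same in the i.i.d. case. They also obtain Green's function expansions in the continuum. Conlon and Dabkowski [CD] replace disjointification by a covariance formula, in proving a second-derivative estimate at arbitrary contrast. To my knowledge, all existing proofs of the $-3d+\varepsilon$ rate still build on Bourgain's product estimate and a decomposition of paths.

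### What is new

The contribution is the proof, chiefly Section 4. There we construct a weight that commutes with the random coefficients. On mean-zero random fields it behaves like a weight that singular integrals tolerate, while on deterministic fields it is the *cube* of such a weight. A geometric series then gives the Kim–Lemm exponent, in their range $\delta\lesssim\varepsilon$.

The argument needs no paths, dyadic decompositions, disjointification, stochastic calculus or $L^p$ theory of singular integrals. The whole paper uses only elementary Fourier analysis and Schur's test. The extra order for $d=3$ and the vanishing of the odd terms are by-products.

The other ingredients are classical, and we prove what we need. Section 2 is the Schur complement formula of Conlon–Naddaf [CN] and Sigal (see [B]). Section 3 is a short version of the usual method of subtracting singularities and integrating by parts; compare [U] and [LS]. Section 4 borrows conjugation by weights from Combes–Thomas [CT], the comparison of weighted and unweighted singular integrals from Stein [S], and the orthogonal decomposition of Hoeffding [H].

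**Notation.** We write $\langle x\rangle=1+|x|$, $\ell^2=\ell^2(\mathbb Z^d;\mathbb C^d)$, and $\hat f(\theta)=\sum_xf(x)e^{-ix\cdot\theta}$ for $\theta\in\mathbb T^d$. The symbol of $\nabla$ is the column vector $g(\theta)=(e^{i\theta_j}-1)_j$, and $|g(\theta)|\asymp|\theta|$ on $[-\pi,\pi]^d$. Matrices carry the operator norm.

## 2. The averaged equation

Let $G_0$ be the free Green's function, $\hat G_0=|g|^{-2}$. Let $\Pi$ be the orthogonal projection on $\ell^2$ with symbol $gg^*/|g|^2$. Its convolution kernel $\Pi_{jk}(x)=\nabla_j\nabla_k^*G_0(x)$ is real, and $\nabla^*\Pi=\nabla^*$.

Since $d\ge3$, we have $1/|g|\in L^2(\mathbb T^d)$, so $\nabla G_0\in\operatorname{ran}\Pi$. Moreover, every $F\in\operatorname{ran}\Pi$ equals $\nabla u$, where $\hat u=g^*\hat F/|g|^2$ satisfies $\|\hat u\|_{L^1}\le C\|F\|_{\ell^2}$. In particular $u$ tends to zero at infinity.

On the space $\mathcal H=\ell^2\otimes L^2(\Omega)$ of random vector fields, consider the operators
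$$(bF)(x)=\delta\sigma_xF(x),\qquad PF=\mathbb EF,\qquad T=\Pi(1-P).$$
The projections $P$ and $\Pi$ commute. Hence all three operators are self-adjoint, with $\|b\|\le\delta$ and $\|T\|\le1$. On the deterministic fields $\operatorname{ran}P=\ell^2$, define
$$A=1+\sum_{n\ge0}Pb(-Tb)^n.\tag{2}$$
In the notation of [KeL], $A=I+\mathbf K^\delta$, with the mean term $\delta\,\mathbb E\sigma_0$ included in $\mathbf K^\delta$.

**Lemma 2.** *Let $\delta\le1/3$. Then $A$ is a self-adjoint convolution operator with a real matrix kernel $A(x)$, it satisfies $A\ge1/2$, and*
$$\hat{\mathcal G}=1/(g^*\hat Ag).$$

*Proof.* Each $b(Tb)^n$ is self-adjoint, preserves real fields, and commutes with simultaneous shifts of the site and the environment. Also $\|A-1\|\le\delta/(1-\delta)\le1/2$. This gives the assertions about $A$.

The series $F=\sum_{n\ge0}(-\Pi b)^n\nabla G_0$ converges in $\operatorname{ran}\Pi$, uniformly on $\Omega$, and
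$$F+\Pi bF=\nabla G_0.\tag{3}$$
Applying $\nabla^*$ to (3) gives $\nabla^*(1+b)F=\mathbf 1_{\{0\}}$. Thus $F=\nabla G$ and $PF=\nabla\mathcal G$, with $\hat{\mathcal G}\in L^1$.

Applying $1-P$ to (3) gives $(1+Tb)F=PF$. Therefore
$$P(1+b)F=PF+Pb(1+Tb)^{-1}PF=A\nabla\mathcal G.$$
It follows that $\nabla^*A\nabla\mathcal G=\mathbf 1_{\{0\}}$. Now take Fourier transforms. ∎

## 3. From a smooth symbol to the expansion

This section is deterministic. Put $N=2d-1$.

**Lemma 3.** *Let $B\in C^N(\mathbb T^d;\mathbb C^{d\times d})$ be Hermitian, with $B\ge1/2$ and $B(-\theta)=\overline{B(\theta)}$. Put $m=g^*Bg$. Then the function $u$ on $\mathbb Z^d$ with $\hat u=1/m$ has an expansion as in Theorem 1, with $Q=B(0)$.*

*Proof.* The matrix $Q$ is real, symmetric and positive definite. The function $m$ is real and even, and $m\ge|g|^2/2$. Let $q(\theta)=\theta\cdot Q\theta$.

**Step 1: expand $1/m$.** Write $f\in\mathcal O_a$ if, in a punctured neighborhood of $0$, the function $f$ is $C^N$ and
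$$|\partial^\alpha f(\theta)|\le C|\theta|^{a-|\alpha|}\qquad(|\alpha|\le N).$$
The product and quotient rules give $\mathcal O_a\mathcal O_{a'}\subset\mathcal O_{a+a'}$, and $1/f\in\mathcal O_{-a}$ whenever $f\in\mathcal O_a$ and $|f|\ge c|\theta|^a$.

Since $d+2\le N$, Taylor's theorem shows that $B$ is a polynomial plus a term in $\mathcal O_{d+2}$. As $g$ is smooth and vanishes at $0$,
$$m=q+p_3+\dots+p_{d+3}+\mathcal O_{d+4},$$
where $p_j$ is a homogeneous polynomial of degree $j$. Thus $\psi=1-m/q$ lies in $\mathcal O_1$. In the identity
$$\frac1m=\sum_{j=0}^{d+1}\frac{\psi^j}{q}+\frac{\psi^{d+2}}m,$$
the last term therefore lies in $\mathcal O_d$.

Insert $\psi=-(p_3+\dots+p_{d+3})/q+\mathcal O_{d+2}$ and collect terms by homogeneity. A term of degree $k-2$ has denominator $q^{j+1}$ with $j\le k$. Hence
$$\frac1m=\sum_{k=0}^{d+1}\frac{Y_k}{q^{k+1}}+\mathcal O_d,\tag{4}$$
where $Y_0=1$ and $Y_k$ is a homogeneous polynomial of degree $3k$. Since $m$ is real and even, $Y_k$ is real and vanishes for odd $k$.

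**Step 2: discard the remainder.** On $\mathbb R^d\setminus\{0\}$ define
$$\phi_k(\theta)=\frac{Y_k(\theta)}{k!}\int_1^\infty t^ke^{-tq(\theta)}\,dt.$$
This function is smooth and decays rapidly at infinity with all its derivatives. It differs from $Y_k/q^{k+1}$ by the corresponding integral over $[0,1]$, which is smooth on all of $\mathbb R^d$.

Write $f^\vee(x)=(2\pi)^{-d}\int_{\mathbb R^d}e^{ix\cdot\theta}f(\theta)\,d\theta$. Choose $\chi\in C_c^\infty((-2\pi,2\pi)^d)$ whose $2\pi\mathbb Z^d$-translates sum to $1$. Then $\chi=1$ near $0$, and $u=(\chi/m)^\vee$ on $\mathbb Z^d$. Set
$$R=\frac\chi m-\sum_{k=0}^{d+1}\phi_k.$$
This function is $C^N$ away from $0$ and decays rapidly with its derivatives. By (4), near $0$ it is a smooth function plus a term in $\mathcal O_d$. There, its derivatives of order $N$ are $O(|\theta|^{1-d})$ and those of lower order are $O(|\theta|^{2-d})$. All of them are integrable.

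Integrate by parts $N$ times on $\{|\theta|>r\}$. For fixed $x$ the boundary terms are $O(r)$, so letting $r\to0$ gives $x^\alpha R^\vee=i^N(\partial^\alpha R)^\vee$ for $|\alpha|=N$. By the Riemann–Lebesgue lemma,
$$u(x)=\sum_{k=0}^{d+1}\phi_k^\vee(x)+o(|x|^{-N}).\tag{5}$$

**Step 3: compute the main terms.** With $z=Q^{-1/2}x$ we have
$$(e^{-q})^\vee(x)=(4\pi)^{-d/2}\lambda^{-d}e^{-|z|^2/4}.$$
Applying $Y_k(-i\partial_x)/k!$ gives $(Y_ke^{-q}/k!)^\vee(x)=H_k(z)e^{-|z|^2/4}$. Here $H_k$ is a real polynomial of degree at most $3k$, and it is zero for odd $k$.

Since $\|t^kY_ke^{-tq}\|_{L^1}=Ct^{-(d+k)/2}$ is integrable on $[1,\infty)$, Fubini's theorem applies. Scaling in $\theta$ and then substituting $t=|z|^2\tau$, we get, with $\omega=z/|z|$,
$$\begin{aligned}
\phi_k^\vee(x)&=\int_1^\infty t^{-(d+k)/2}H_k\Big(\frac z{\sqrt t}\Big)e^{-|z|^2/(4t)}\,dt\\
&=|z|^{2-d-k}\int_{|z|^{-2}}^\infty\tau^{-(d+k)/2}H_k\Big(\frac\omega{\sqrt\tau}\Big)e^{-1/(4\tau)}\,d\tau.
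\end{aligned}$$
Replacing the last lower limit by $0$ costs $O(e^{-|z|^2/8})$. The integral then becomes a polynomial $V_k(\omega)$ of degree at most $3k$, as one sees by integrating each monomial. In particular,
$$V_0=(4\pi)^{-d/2}\lambda^{-d}\,4^{d/2-1}\Gamma(d/2-1)=\kappa_d\lambda^{-d}.$$
Since $z=\tilde x/\lambda$, (5) is the required expansion, with $U_k=\lambda^{d+k-2}V_k$. ∎

Apply Lemma 3 with $B=I$, so that $u=G_0$, and take second differences. The main terms are smooth away from $0$ and homogeneous of degree at most $2-d$, and the error is $o(|x|^{1-2d})$. This gives the familiar bound
$$|\Pi(x)|\le C_d\langle x\rangle^{-d}.\tag{6}$$

## 4. Decay of the kernel by one conjugation

In this section all constants depend only on $d$.

**Proposition 4.** *There is $c>0$ such that, for $0<\varepsilon<1$ and $0<\delta\le c\varepsilon$,*
$$|A(y)|\le2\langle y\rangle^{-3d+\varepsilon}\qquad(y\in\mathbb Z^d).$$

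Fix $y$, and put
$$\eta=\frac\varepsilon6,\qquad s=\frac d2-\eta,\qquad h(x)=s\log\frac{\langle x\rangle}{\langle x-y\rangle}.$$
The function $h$ is bounded, and $h(y)-h(0)=2s\log\langle y\rangle$. We need one deterministic estimate.

**Lemma 5.** *There is $C_0\ge1$, independent of $y$ and $\varepsilon$, such that every $1$-Lipschitz function $\Phi:\mathbb R\to\mathbb R$ satisfies*
$$\big\|e^{\Phi(h)}\,\Pi\,e^{-\Phi(h)}\big\|_{\ell^2\to\ell^2}\le M:=C_0/\varepsilon.$$

*Proof.* Let $\rho(x)=\min(\langle x\rangle,\langle x-y\rangle)$. For $x\ne x'$ abbreviate $r=|x-x'|$, $\rho=\rho(x)$ and $\rho'=\rho(x')$. The triangle inequality gives $|\rho-\rho'|\le r$ and
$$e^{h(x)-h(x')}=\Big(\frac{\langle x'-y\rangle}{\langle x-y\rangle}\Big)^s\Big(\frac{\langle x\rangle}{\langle x'\rangle}\Big)^s\le\Big(1+\frac r\rho\Big)^s\Big(1+\frac r{\rho'}\Big)^s.$$
The right side is symmetric in $x,x'$, so it also bounds $e^{|h(x)-h(x')|}$.

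The kernel of $e^{\Phi(h)}\Pi e^{-\Phi(h)}-\Pi$ vanishes on the diagonal. By (6) and the inequality $|e^a-1|\le e^{|a|}-1$, off the diagonal it is bounded by a constant times
$$J(x,x')=r^{-d}\Big[\Big(1+\frac r\rho\Big)^s\Big(1+\frac r{\rho'}\Big)^s-1\Big].$$
We have $\|\Pi\|\le1$, and $J$ is nonnegative and symmetric. By Schur's test with the test function $\rho^{-d/2}$, it suffices to prove
$$\sum_{x'\ne x}J(x,x')\,(\rho')^{-d/2}\le\frac C\eta\,\rho^{-d/2}.\tag{7}$$

If $r\le\rho/2$, then $\rho'\ge\rho/2$ and $J\le Cr^{1-d}/\rho$. Since $\sum_{0<|z|\le\rho/2}|z|^{1-d}\le C\rho$, these terms contribute at most $C\rho^{-d/2}$.

If $r>\rho/2$, then $\max(\rho,\rho')\le3r$, so
$$J\le Cr^{2s-d}(\rho\rho')^{-s}\le C\max(\rho,\rho')^{-2\eta}(\rho\rho')^{-s}.$$
Now $\rho'$ is either $\langle x'\rangle$ or $\langle x'-y\rangle$, and $s+d/2=d-\eta$. Hence these terms contribute at most
$$C\rho^{-s}\Big(\rho^{-2\eta}\sum_{\langle z\rangle\le\rho}\langle z\rangle^{-d+\eta}+\sum_{\langle z\rangle>\rho}\langle z\rangle^{-d-\eta}\Big)\le\frac C\eta\,\rho^{-s-\eta}=\frac C\eta\,\rho^{-d/2}.$$
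This proves (7). ∎

*Proof of Proposition 4.* For finite $S\subset\mathbb Z^d$, let $\mathcal E_S\subset L^2(\Omega)$ be the closed span of the products $\prod_{z\in S}f_z(\sigma_z)$ whose factors are square integrable with mean zero. In particular, $\mathcal E_\varnothing$ consists of the constants. These spaces are mutually orthogonal by independence. They span $L^2(\Omega)$, because finite products of one-site functions do, and each factor is a constant plus a mean-zero function. Thus
$$\mathcal H=\bigoplus_{S\text{ finite}}\ell^2\otimes\mathcal E_S.$$
The operator $P$ is the projection onto the summand $S=\varnothing$. The operator $T$ vanishes on that summand and acts as $\Pi\otimes1$ on every other one.

Let $W$ act on $\ell^2\otimes\mathcal E_S$ as multiplication by
$$\boxed{\,w_S(x)=\exp\Big(2\min_{S\cup\{x\}}h+2\max_{S\cup\{x\}}h-h(x)\Big).\,}$$
Since $h$ is bounded, $W$ and $W^{-1}$ are bounded operators on $\mathcal H$. We check three properties.

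**(a) $W$ commutes with $P$ and equals $e^{3h}$ on deterministic fields.** Indeed, $W$ preserves each summand, and $w_\varnothing=e^{3h}$.

**(b) $W$ commutes with $b$.** Both operators act separately at each site, so fix $x$. The space $L^2(\Omega)$ is the orthogonal sum of the spaces $\mathcal E_S\oplus\mathcal E_{S\cup\{x\}}$ over the sets $S$ not containing $x$. Such a space is the closed span of the products
$$f(\sigma_x)\prod_{z\in S}f_z(\sigma_z),$$
where the $f_z$ have mean zero and $f$ is any square integrable function. It is therefore invariant under multiplication by $\sigma_x$. At the site $x$, the operator $W$ acts on this space as a scalar, because $w_S(x)=w_{S\cup\{x\}}(x)$.

**(c) $\|WTW^{-1}\|\le M$.** Only the summands with $S\ne\varnothing$ matter. For such $S$, put $\alpha=\min_Sh$ and $\beta=\max_Sh$. Then $w_S=e^{\Phi(h)}$, where
$$\Phi(t)=2\min(t,\alpha)+2\max(t,\beta)-t.$$
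This continuous function has slope $+1$ for $t<\alpha$, slope $-1$ for $\alpha<t<\beta$, and slope $+1$ for $t>\beta$. It is $1$-Lipschitz, so Lemma 5 bounds $WTW^{-1}$ by $M$ on each summand.

Now conjugate (2) by $W$. By (a) and (b),
$$e^{3h}Ae^{-3h}=1+\sum_{n\ge0}Pb\,(-WTW^{-1}b)^n\qquad\text{on }\ell^2.$$
Take $c=1/(3C_0)$, so that $\delta\le\delta M\le1/3$. By (c), the right side has norm at most $1+\delta/(1-\delta M)\le2$. The $(y,0)$ entry of the left side is
$$e^{3h(y)-3h(0)}A(y)=\langle y\rangle^{6s}A(y)=\langle y\rangle^{3d-\varepsilon}A(y).$$
An entry of an operator is bounded by its norm, so the proposition follows. ∎

## 5. Proof of Theorem 1

Apply Proposition 4 with $\varepsilon=1/2$, and let $c_d=c/2\le1/6$. For $\delta<c_d$,
$$\sum_y\langle y\rangle^{2d-1}|A(y)|\le2\sum_y\langle y\rangle^{-d-1/2}<\infty,$$
so $\hat A\in C^{2d-1}(\mathbb T^d)$. By Lemma 2, $\hat A$ is Hermitian, $\hat A\ge1/2$, $\hat A(-\theta)=\overline{\hat A(\theta)}$, and $\hat{\mathcal G}=1/(g^*\hat Ag)$. Lemma 3 with $B=\hat A$ now gives (1), with $Q=\hat A(0)=\sum_xA(x)$. ∎

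The derivative expansions of [KeL] follow by applying $\nabla^\alpha$ to (1), for any multi-index with $|\alpha|\le d+1$. The error remains $o(|x|^{1-2d})$. The $k$th term becomes $O(|x|^{2-d-k-|\alpha|})$, so the terms with $k>d+1-|\alpha|$ can be absorbed into the error.
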